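\documentclass[aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Smallest modifications of the primordial power spectrum allowed by a local short distance cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that each quantum mode receives its state when its proper momentum crosses a high energy scale $M$, according to an arbitrary rule built from the Hubble rate $H$ and its first $N$ derivatives at that time. We determine how small the resulting oscillations of the power spectrum can be. At fixed $N$, the minimal amplitude on a class of analytic slow roll backgrounds is of order $(H/M)^{N+2}$, and we find its exact coefficient. We also prove upper and lower bounds of the same form which hold for all $N$ and $H/M$ at once. They show that the minimum never vanishes at finite $N$, but that it tends to zero at fixed $H/M$, with a logarithm of order $-N/\ln N$. An explicit sequence of rules attains this rate. Hence neither the cubic correction of the instantaneous adiabatic vacuum nor the exponentially small error of the optimally truncated adiabatic series is a lower bound for local prescriptions.
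\end{abstract}

\maketitle

\section{Introduction}

Inflation traces the observed large scale structure back to vacuum fluctuations \cite{MFB}. The usual calculation fixes the state of each mode in the asymptotic past. If inflation lasts long enough, the proper momentum of the mode is then far above any scale at which field theory can be trusted \cite{MB}. A common alternative is to assign the state when the momentum equals a cutoff $M$. This produces oscillations in the power spectrum, with an amplitude controlled by $\sigma=H/M$.

The amplitude depends on the state. Danielsson's choice gives a correction linear in $\sigma$ \cite{D,EGKS}. Niemeyer, Parentani and Campo found a cubic one for the instantaneous adiabatic vacuum, and argued that it is the least one should expect if modes are created at the scale $M$ \cite{NPC}. The powers $1$, $2$ and $3$ were later traced to the minimization of different Hamiltonians \cite{BGV,CNP}, and adiabatic vacua of higher order give higher powers \cite{AL,CNR}.

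The adiabatic series generally diverges, so this improvement comes to an end. Chung, Notari and Riotto estimated the remaining ambiguity by $\exp(-k/aH)$, or by the smallest term of the series, and proposed it as a minimal theoretical uncertainty \cite{CNR}. Winitzki derived the error of the optimally truncated series \cite{W}, which in the present setting is roughly $e^{-2/\sigma}$. The full series can be summed on special backgrounds, such as de Sitter space \cite{CNR,EMT,BPR}. All of these results concern particular prescriptions. To our knowledge, the minimum over \emph{all} prescriptions that use given local data has not been determined.

In this work we study that minimum. We allow the state to be any function of $H$ and its first $N$ derivatives at cutoff crossing. At fixed $N$ we obtain the minimal amplitude with its exact leading coefficient, Eq.~(\ref{fixed}). Our main result, Eq.~(\ref{main}), bounds it from both sides uniformly in $N$ and $\sigma$. The upper bound comes from explicit rules which converge to the asymptotic vacuum at fixed $\sigma$, and thus pass the limit of optimal truncation. The lower bound shows that no other rule converges faster, up to a numerical constant in the rate.

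Several tools are borrowed. The Riccati equation for the squeezing parameter and its adiabatic expansion are standard (see \cite{W}). Comparing two inputs that share the same data is the basic argument of optimal recovery theory \cite{TWW}. Conformal maps have long been used to improve truncated series \cite{CF}, and Costin and Dunne have given precise error estimates for this method \cite{CD}. Here the map is applied to the background instead of a Borel transform, and the error has to be controlled through a nonlinear equation.

\section{Local cutoff at the energy scale $M$}

Consider a massless, minimally coupled field in a flat FRW space time. Its modes obey
\begin{equation}
\phi_k''+\left(k^2-\frac{a''}{a}\right)\phi_k=0 ,
\label{mode}
\end{equation}
where primes are derivatives with respect to the conformal time $\eta$. This equation governs gravitational waves, and curvature perturbations in power-law inflation. General curvature perturbations are discussed in Sec.~V.

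The crossing time $\eta_k$ is defined by $k=Ma(\eta_k)$. We use the e-fold number $n=\ln[a/a(\eta_k)]$ as time and denote $d/dn$ by a dot. Let $\epsilon(n)=-\dot H/H$ and $s(n)=aH/k$, so that $\dot s=(1-\epsilon)s$ and $s(0)=\sigma$.

A solution of unit Wronskian defines a vacuum. With $\chi=\phi_k/a$, this vacuum is characterized by
\begin{equation}
r=\frac{k\chi-i\chi'}{k\chi+i\chi'} ,\qquad |r|<1 .
\end{equation}
Equation (\ref{mode}) becomes
\begin{equation}
\dot r=\frac{2i}{s}\,r+1-r^2 .
\label{ric}
\end{equation}
Evaluating the Wronskians of two solutions gives the ratio of their Bogoliubov coefficients,
\begin{equation}
\left|\frac{\beta}{\alpha}\right|=d(r_1,r_2)\equiv\frac{|r_1-r_2|}{|1-r_1^*r_2|} .
\end{equation}
This is the pseudo-hyperbolic distance on the unit disc. It satisfies the triangle inequality and is conserved by Eq.~(\ref{ric}). The asymptotic (Bunch--Davies) vacuum is the solution $v(n)$ that tends to zero as $n\to-\infty$. It is unique because $d$ is conserved.

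If the mode is placed in the state $r$ at $n=0$, the relative change of the power spectrum is
\begin{equation}
\delta_k=\frac{2b^2+2b\cos\Theta}{1-b^2} ,\qquad b=d\big(r,v(0)\big) .
\end{equation}
The phase $\Theta$ depends on the later expansion and causes the oscillations in $k$ \cite{NPC,CNP}. We are concerned with their amplitude, $\max_\Theta|\delta_k|=2b/(1-b)\simeq2b$.

More general homogeneous and isotropic states cannot reduce this amplitude. By the uncertainty relation, the covariance matrix of a mode is a multiple $\nu\ge1$ of that of some vacuum $r$. This multiplies $1+\delta_k$ by $\nu$.

We call a \emph{rule of order $N$} any function
\begin{equation}
r=r\big(\sigma,\epsilon(0),\dot\epsilon(0),\dots,\epsilon^{(N-1)}(0)\big)
\end{equation}
with values in the unit disc. No continuity or expansion in $\sigma$ is assumed. Danielsson's rule, $r=0$, has order $0$. The rule of Ref.~\cite{NPC} has order $1$.

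On one given background a rule can be tuned to give $b=0$, so a lower bound must refer to a family of backgrounds. Let $\mathcal C(E,R)$ be the class of functions $\epsilon(n)$ that are real for real $n$, and analytic with $|\epsilon|\le E$ in the half plane ${\rm Re}\,n<R$. We take
\begin{equation}
0<E\le 1/10 ,\qquad R\ge4 .
\end{equation}
The class contains power-law inflation with $\epsilon\le E$. It also contains the standard parametrization $\epsilon=A/(n_e-n)^q$ \cite{M13}, for $n_e>R$ and $A/(n_e-R)^q\le E$. For instance, $\epsilon=1/[2(60-n)]$ belongs to $\mathcal C(1/40,40)$. We define the minimal modification by
\begin{equation}
\Delta_N(\sigma)=\inf_{\text{rules of order }N}\ \sup_{\epsilon\in\mathcal C(E,R)} b .
\end{equation}
It cannot increase with $N$.

Two observations will be used repeatedly. Suppose that $\epsilon$ and $\tilde\epsilon$ belong to the class and share the data of order $N$. First, every rule assigns them the same state, so the triangle inequality gives
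\begin{equation}
\Delta_N\ge\tfrac12\, d\big(v(0),\tilde v(0)\big) .
\label{two}
\end{equation}
Second, the variable $w=n/(n-2R)$ maps the half plane onto the unit disc, and $\epsilon-\tilde\epsilon$ has a zero of order $N$ at $w=0$. The Schwarz lemma then gives
\begin{equation}
|\epsilon-\tilde\epsilon|\le2E|w|^N .
\label{schwarz}
\end{equation}

\section{Modification of the power spectrum at fixed order}

We first fix $N\ge0$ and let $\sigma\to0$. For now we assume only that $\sup\epsilon<1$ and that $\epsilon,\dots,\epsilon^{(N+2)}$ are bounded for $n\le0$. By Cauchy's estimates, this holds uniformly on $\mathcal C(E,R)$.

Inserting $\sum_j v_j(n)s^j$ into Eq.~(\ref{ric}) gives $v_1=i/2$ and
\begin{equation}
v_{j+1}=-\frac i2\Big[\dot v_j+j(1-\epsilon)v_j+\sum_{l=1}^{j-1}v_lv_{j-l}\Big] .
\end{equation}
In particular,
\begin{equation}
v_2=\frac{1-\epsilon}{4} ,\qquad v_3=-\frac i8\left[2(1-\epsilon)^2-1-\dot\epsilon\right] .
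\end{equation}
By induction, $v_{N+2}$ equals $(-i/2)^{N+2}\epsilon^{(N)}$ plus a polynomial in lower derivatives.

The sum over $j\le N+3$ solves Eq.~(\ref{ric}) up to a residual $O(s^{N+3})$. The exact flow preserves the hyperbolic distance. The distance between this sum and an exact solution therefore changes at a rate $O(s^{N+3})$, whose integral over $n\le0$ is $O(\sigma^{N+3})$. Matching the two at a time that tends to $-\infty$ shows that $v$ exists and that
\begin{equation}
v(0)=V_N+\left(-\frac{i\sigma}{2}\right)^{N+2}\epsilon^{(N)}(0)+O(\sigma^{N+3}) .
\label{exp}
\end{equation}
Here $V_N$ is a polynomial in the data of order $N$.

Any rule of order $N$ can be written as $r=V_N+(-i\sigma/2)^{N+2}\gamma$, where $\gamma$ is a complex function of these data. Since $|1-r^*v(0)|=1+O(\sigma)$, we get
\begin{equation}
b=[1+O(\sigma)]\,\big|\epsilon^{(N)}(0)-\gamma\big|\left(\frac\sigma2\right)^{N+2}+O(\sigma^{N+3}) .
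\label{generic}
\end{equation}
Thus, for given lower derivatives, a rule can achieve $b=o(\sigma^{N+2})$ for at most one value of $\epsilon^{(N)}(0)$. This conclusion does not require analyticity.

On $\mathcal C(E,R)$, Eq.~(\ref{schwarz}) confines $\epsilon^{(N)}(0)$ to an interval of half width at most $EN!/(2R)^N$, determined by the data. Taking $\gamma$ to be its midpoint bounds $\Delta_N$ from above. The backgrounds $\epsilon=\pm Ew^N$ share their data and attain the two ends of such an interval, so Eq.~(\ref{two}) gives the same bound from below. Therefore
\begin{equation}
\Delta_N=\frac{E\,N!}{(2R)^N}\left(\frac\sigma2\right)^{N+2}[1+O(\sigma)] .
\label{fixed}
\end{equation}
The proof is unchanged for the class $|\epsilon-\epsilon_c|\le E$, with $\epsilon_c$ a real constant and $\epsilon_c+E<1$. The result thus also holds with $\epsilon\ge0$.

Let us compare this with Ref.~\cite{NPC}. The condition $i\phi_k'=\omega_k\phi_k$ used there means $r=(1-W+i\sigma)/(1+W-i\sigma)$, where $W^2=1-(2-\epsilon)\sigma^2$. It leads to
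\begin{equation}
b=\tfrac18\,\big|2(1-\epsilon)(2-\epsilon)-\dot\epsilon\big|\,\sigma^3+O(\sigma^4) .
\end{equation}
For constant $\epsilon$ this reproduces their coefficient $\frac12-\frac34\epsilon+O(\epsilon^2)$. The rule $r=V_1$ uses the same information and gives $b=|\dot\epsilon|\sigma^3/8+O(\sigma^4)$. The cubic power is therefore generically optimal among rules of order $1$, but the coefficient can be reduced by a factor $|\dot\epsilon|/4$. In the example of Sec.~II this factor is $3.5\times10^{-5}$.

\section{Modification of the power spectrum at arbitrary order}

The remainder in Eq.~(\ref{fixed}) is not uniform in $N$, and the leading term eventually grows factorially. To find what happens at large $N$, we continue the vacuum to complex times. Throughout this section,
\begin{equation}
N\ge1 ,\qquad 0<\sigma\le1/5 ,\qquad L\equiv\ln(1+N\sigma) .
\end{equation}

Introduce the redshift $y=e^{-n}-1$, and set $u=\ln(1+y)=-n$ and $G=H(0)/H$. Then $w=u/(u+2R)$ and $\ln G=-\int_0^u\epsilon\,du$. Equation (\ref{ric}) reads
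\begin{equation}
\frac{dv}{dy}=-\frac{2iG}{\sigma}\,v-\frac{1-v^2}{1+y} .
\label{ricy}
\end{equation}
Let $Q$ be the quadrant ${\rm Re}\,y\ge0$, ${\rm Im}\,y\ge0$, on which ${\rm Re}\,u\ge0$ and $0\le{\rm Im}\,u<\pi/2$. Integrate $\epsilon$ along the real $u$ axis and then vertically. Since $\pi E/2<1/6$, we obtain on $Q$
\begin{equation}
|\arg G|\le\tfrac16 ,\qquad \big|\ln|G|\big|\le\tfrac16+\tfrac1{10}\ln|1+y| .
\label{hyp}
\end{equation}
It follows that ${\rm Re}\,G\ge\frac45|1+y|^{-1/10}$.

For any analytic $G$ that obeys (\ref{hyp}), consider the integral equation
\begin{equation}
v(y)=\int_y^{y+i\infty}dy'\,\frac{1-v(y')^2}{1+y'}\,\exp\Big(\frac{2i}{\sigma}\int_y^{y'}G\Big) .
\label{int}
\end{equation}
On the vertical path, $|1+y'|^{-1}\le\frac54|1+y|^{-9/10}\,{\rm Re}\,G(y')$. The modulus of the kernel therefore integrates to at most $\frac58\sigma|1+y|^{-9/10}$. Hence the right hand side is a contraction on the functions that are continuous on $Q$, analytic in its interior and bounded by $\sigma$. The fixed point solves Eq.~(\ref{ricy}) and satisfies
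\begin{equation}
|v|\le\sigma|1+y|^{-9/10} .
\label{vb}
\end{equation}
For a real background it is thus the asymptotic vacuum.

Now subtract Eq.~(\ref{ricy}) for two backgrounds. The difference $v-\tilde v$ obeys a linear equation, whose solution is
\begin{equation}
v(0)-\tilde v(0)=\frac{2i}{\sigma}\int_0^{i\infty}(G-\tilde G)\,\tilde v\,K\,dy ,\qquad
K=\exp\int_0^y\Big(\frac{2iG}{\sigma}-\frac{v+\tilde v}{1+y'}\Big)dy' .
\label{diff}
\end{equation}
Put $y=it$ and $T=\int_0^t|1+it'|^{-1/10}dt'$. Equations (\ref{hyp}) and (\ref{vb}) give
\[
|K|\le \exp\left[-\left(\frac{8}{5\sigma}-2\sigma\right)T\right]\le e^{-3T/2\sigma} ,
\]
which also justifies dropping the boundary term at $i\infty$ in Eq.~(\ref{diff}).

Suppose that the two backgrounds satisfy (\ref{schwarz}). Because $|w|$ increases along the segment from $0$ to $u$, we have $|\ln G-\ln\tilde G|\le2E|u||w|^N$. Hence $|G-\tilde G|\le2Ee^{1/6}|1+y|^{1/10}|u||w|^N$, and
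\begin{equation}
|v(0)-\tilde v(0)|\le5E\int_0^\infty|u|\,|w|^Ne^{-3T/2\sigma}dT .
\label{est}
\end{equation}

It remains to bound $u$ and $w$ in terms of $T$. From $|1+it|\ge(1+t)/\sqrt2$ one finds $1+T\le\frac{10}{9}\sqrt2\,|1+it|^{9/10}\le\frac85|1+it|^{9/10}$. Since $|du/dT|=|1+it|^{-9/10}$, this implies
\[
|u|\le T ,\qquad |u|\le\tfrac85\ln(1+T) .
\]
Moreover, $|u+2R|\ge|u|-\pi/2+2R\ge|u|+\frac85R$. Therefore
\begin{equation}
|w|\le f(T)\equiv\frac{\ln(1+T)}{R+\ln(1+T)} .
\end{equation}
The function $f$ is increasing and concave, and $f(0)=0$. So $f(T)\le f(N\sigma)\max(1,T/N\sigma)$, and thus $f(T)^N\le f(N\sigma)^Ne^{T/\sigma}$. Inserting this in Eq.~(\ref{est}) yields
\begin{equation}
|v(0)-\tilde v(0)|\le U\equiv20E\sigma^2\,(1+R/L)^{-N} .
\label{U}
\end{equation}

This estimate provides a rule: choose any member $\tilde\epsilon$ of the class with the given data, and set $r=\tilde v(0)$. An explicit choice follows from Schur's algorithm \cite{S}. Regard $\psi_0=\epsilon/E$ as a function of $w$, and define
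\begin{equation}
\psi_{j+1}(w)=\frac{\psi_j(w)-\psi_j(0)}{w\,[1-\psi_j(0)\psi_j(w)]} .
\label{schur}
\end{equation}
The numbers $\psi_0(0),\dots,\psi_{N-1}(0)$ lie in $[-1,1]$ and depend only on the data of order $N$. Keep these numbers and run the recursion backwards from $\psi_N=0$. (If some $\psi_j(0)=\pm1$, start from that constant instead.) The result is a real rational function $\tilde\epsilon/E$, bounded by $1$ on the disc, with the same first $N$ Taylor coefficients as $\epsilon/E$.

The value $\tilde v(0)$ is then obtained by iterating Eq.~(\ref{int}). It is a fixed function of the local data, and the true history of the mode above the cutoff is never used. For this rule,
\begin{equation}
b\le\frac{U}{1-\sigma^2}\le21E\sigma^2\,(1+R/L)^{-N} .
\label{upper}
\end{equation}

We now turn to the lower bound. Below, $c$ and $C$ denote positive constants that depend only on $E$ and $R$. Let $p=N+1$, and compare de Sitter space with the family
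\begin{equation}
G_\lambda=e^{-\lambda w^p} ,\qquad \epsilon_\lambda=\frac{\lambda p}{2R}\,w^N(1-w)^2 ,\qquad |\lambda|\le E/p .
\end{equation}
For real $\lambda$ these backgrounds belong to $\mathcal C(E,R)$ and have the same data as de Sitter space. For complex $\lambda$ they still satisfy (\ref{schwarz}) and (\ref{hyp}). The iterates of Eq.~(\ref{int}) are analytic in $\lambda$ and converge uniformly. Hence $F(\lambda)=v_\lambda(0)-v_{\rm dS}(0)$ is analytic, with $|F|\le U$.

The de Sitter solution is $v_{\rm dS}=(i\sigma/2)/(1+y+i\sigma/2)$. Inserting it in Eq.~(\ref{diff}) and letting $\lambda\to0$, we find
\begin{equation}
F'(0)=\frac{1}{(1+i\sigma/2)^2}\int_0^{i\infty}A(y)\,e^{pS(y)}dy ,
\label{Fp}
\end{equation}
where
\begin{equation}
A=\frac{1+y+i\sigma/2}{(1+y)^2} ,\qquad S=\ln w+\frac{iy}{\tau} ,\qquad \tau=\frac{p\sigma}{2} .
\end{equation}
On $Q$ we have $1\le|(1+y)A|\le1.1$ and $|yA'/A|\le3$.

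We must exclude cancellations in this integral, uniformly in $\sigma$. With $\mu=(1-e^{-u})/u$, differentiation gives
\begin{equation}
m\equiv y\,\frac{d\ln w}{dy}=\mu(1-w) ,\qquad
\kappa\equiv-y^2S''=\mu^2(1-w^2+2Rw) .
\end{equation}
The two representations
\[
\mu=\int_0^1e^{-\theta u}d\theta=e^{-u/2}\int_0^1\cosh(\theta u/2)\,d\theta
\]
show that $|\mu|\le1$ and $-\pi/4<\arg\mu\le0$ on $Q$. Also, $1-w=2R/(u+2R)$ has modulus at most $1$ and argument in $[-\pi/16,0]$. Finally, $w$ lies in the first quadrant of the unit disc, so $1-w^2+2Rw$ has a positive real part and a nonnegative imaginary part. Consequently,
\begin{equation}
|m|\le1 ,\qquad -5\pi/16<\arg m\le0 ,\qquad {\rm Re}\,\kappa>0 .
\label{args}
\end{equation}
The functions $m$ and $\kappa$ do not depend on $\sigma$ or $N$. They equal $1$ at $y=0$, have no zeros on $Q$, and behave as $2R/u^2$ at infinity. By continuity, each of $|m|$, $|\kappa|$ and ${\rm Re}\,\kappa$ lies between $c/\ln^2(e+|y|)$ and $C/\ln^2(e+|y|)$. Likewise, $|y\kappa'/\kappa|\le C$, since this quantity tends to zero at infinity.

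A saddle point of $S$ is a zero of $\ln(y/i\tau m)$. The real part of this function is negative for small $|y|$ and positive for large $|y|$. Its imaginary part is negative on the real axis and nonnegative on the imaginary axis. The two dimensional intermediate value theorem (Poincar\'e--Miranda) therefore provides a saddle $y_*\in Q$. By (\ref{args}), it has $\arg y_*>3\pi/16$ and $|y_*|\le\tau\le p$.

We may thus rotate the contour in Eq.~(\ref{Fp}) to the ray $y=y_*t$, $t>0$. The function $g(t)=S(y_*t)-S(y_*)$ satisfies
\begin{equation}
g(1)=g'(1)=0 ,\qquad g''(t)=-\kappa(y_*t)/t^2 ,
\end{equation}
so ${\rm Re}\,g$ is concave, with its maximum at $t=1$. The large parameter is $P=p|\kappa(y_*)|$, which obeys $cp/\ln^2(e+p)\le P\le Cp$.

For $|t-1|\le P^{-2/5}$ we have $pg=-\frac12p\kappa(y_*)(t-1)^2+O(P^{-1/5})$, and $A$ is constant up to a relative error $O(P^{-2/5})$. Outside this interval, concavity gives $p\,{\rm Re}\,g\le-cP^{3/5}|t-1|$, while $|A(y_*t)/A(y_*)|\le Cp$. The outer part contributes at most $Cp\exp(-cP^{1/5})$ to the integral of $e^{pg}A/A(y_*)$, and is negligible compared with $P^{-1/2}$. Hence, for $N$ larger than some $N_0$ independent of $\sigma$,
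\begin{equation}
|F'(0)|\ge c\,|y_*A(y_*)|\,p^{-1/2}\,e^{p\,{\rm Re}\,S(y_*)} .
\label{saddle}
\end{equation}

Since the saddle is the maximum along the ray, we can bound ${\rm Re}\,S(y_*)$ by the value at any other point. Take the point with $|y|=e^{L/2}-1$. There $|u|\ge\ln(1+|y|)=L/2$ and $|y|/\tau\le2/(e^{L/2}+1)\le4/(4+L)$. Using $e^x\le1+2x$ for $0\le x\le1$, we get
\begin{equation}
e^{-{\rm Re}\,S(y_*)}\le\Big(1+\frac{4R}{L}\Big)\Big(1+\frac{8}{4+L}\Big)\le1+\frac{14R}{L} .
\end{equation}
Next, $|y_*A(y_*)|\ge|y_*|/(1+|y_*|)\ge c\sigma$, because either $|y_*|\ge1$ or $|y_*|=\tau|m|\ge c\sigma$. Also, $(1+14R/L)^{-1}\ge c\sigma$. Equation (\ref{saddle}) then gives
\begin{equation}
\Lambda\equiv\frac Ep\,|F'(0)|\ge c\,\sigma^2N^{-3/2}\,(1+14R/L)^{-N} .
\label{Lam}
\end{equation}
In particular, $U/\Lambda\le CN^{3/2}14^N$.

To pass from the linear response to the exact difference, set $\Phi(\xi)=F(E\xi/p)$. Its Taylor coefficients are bounded by $U$. On $[0,\frac12]$ it therefore differs from its Taylor polynomial of degree $4N$ by at most $16^{-N}U$. Markov's inequality \cite{BE} states that a polynomial of degree $D$, bounded by $B$ on an interval of length $\ell$, has a derivative bounded there by $2D^2B/\ell$. Thus
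\begin{equation}
\Lambda\le64N^2\Big(\max_{0\le\xi\le1/2}|\Phi(\xi)|+16^{-N}U\Big) .
\end{equation}
After enlarging $N_0$, the term containing $U$ is less than $\Lambda/2$. Some real background of the family then has $|F|\ge\Lambda/128N^2$. Equations (\ref{two}) and (\ref{Lam}) give
\begin{equation}
\Delta_N\ge c\,\sigma^2N^{-7/2}\,(1+14R/L)^{-N} ,\qquad N\ge N_0 .
\end{equation}
The factor $N^{-7/2}$ is absorbed by replacing $14$ with $15$. Indeed, $L\le\ln(1+N)$, so this replacement lowers the right hand side by a factor of at least $\exp[cN/\ln(e+N)]$.

Finitely many orders $N<N_0$ remain. For these, the same bound follows from Eq.~(\ref{fixed}) when $\sigma$ is below some $\sigma_1(E,R)$, because $L\le N\sigma$. For $\sigma_1\le\sigma\le1/5$ it follows from $\Delta_N\ge\Delta_{N_0}\ge c$.

Combining this with Eq.~(\ref{upper}), we arrive at our main result. For $0<E\le1/10$ and $R\ge4$ there is a constant $c(E,R)>0$ such that, for all $N\ge1$ and all $0<\sigma\le1/5$,
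\begin{equation}
c\,\sigma^2\left[1+\frac{15R}{\ln(1+N\sigma)}\right]^{-N}
\le\ \Delta_N(\sigma)\ \le
21E\,\sigma^2\left[1+\frac{R}{\ln(1+N\sigma)}\right]^{-N} .
\label{main}
\end{equation}

\section{Discussion}

For $N\sigma\ll1$, both sides of Eq.~(\ref{main}) behave as $\sigma^2(N\sigma/R)^N$ up to a constant to the power $N$, in agreement with Eq.~(\ref{fixed}). At $N\sigma\sim1$, where the adiabatic series generally stops improving, $N\sigma$ is replaced by its logarithm and the error keeps falling. For $R=40$ and $N\sigma=1$, the last factor of the upper bound is already below $e^{-4/\sigma}$, compared with roughly $e^{-2/\sigma}$ for optimal truncation.

As $N\to\infty$ at fixed $\sigma$, we have $\Delta_N\to0$, with $\ln\Delta_N$ of order $-RN/\ln N$. No rule converges geometrically in $N$ on the whole class. The single sequence obtained from Eq.~(\ref{schur}) with $E=1/10$ and $R=4$ converges on every class considered here, so these parameters need not be known in advance.

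The exponentially small uncertainty of Refs.~\cite{CNR,W} is therefore a property of the truncated adiabatic series. On these backgrounds it does not follow from the cutoff or from locality. Likewise, the creation of modes at the scale $M$ does not by itself imply a cubic signal. A lower bound arises once one limits the number of derivatives to which the new physics responds, and it is then given by Eqs.~(\ref{fixed}) and (\ref{main}).

For curvature perturbations, $a$ is replaced in Eq.~(\ref{mode}) by $z\propto a\sqrt{\epsilon_1}$, where $\epsilon_1$ and $\epsilon_2$ are the Hubble flow parameters. Provided $z$ is increasing, the derivation applies with $n=\ln[z/z(\eta_k)]$, $s=z'/kz$ and $\epsilon=1-d\ln s/dn$. The class $\mathcal C$ and the local data then refer to $z$. To leading order in slow roll, $\sigma\simeq H/M$ and $\epsilon\simeq\epsilon_1+\epsilon_2/2\simeq(1-n_s)/2$. The rule $r=V_N$ then leaves oscillations of amplitude $|d^N(n_s-1)/d(\ln k)^N|\,(\sigma/2)^{N+2}$, where the spectral index is that of modes leaving the horizon at $\eta_k$. For $N=1$, this is the running of the spectral index times $\sigma^3/8$.

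Three limitations should be noted. First, the constants $1$ and $15$ in Eq.~(\ref{main}) do not coincide, and we have found the exact coefficient only at fixed $N$. Second, the convergence relies on an analytic background that extends to the asymptotic past. No local rule can detect a nonanalytic feature that ended before cutoff crossing. Third, we have shown what a local assignment of states can achieve, but we have not proposed a dynamics that realizes the optimal one. Whether a theory of short distance physics comes close to these bounds remains open.

\begin{thebibliography}{99}
\bibitem{MFB} V.~F.~Mukhanov, H.~A.~Feldman and R.~H.~Brandenberger, Phys. Rep. {\bf 215}, 203 (1992).
\bibitem{MB} J.~Martin and R.~H.~Brandenberger, Phys. Rev. D {\bf 63}, 123501 (2001).
\bibitem{D} U.~H.~Danielsson, Phys. Rev. D {\bf 66}, 023511 (2002).
\bibitem{EGKS} R.~Easther, B.~R.~Greene, W.~H.~Kinney and G.~Shiu, Phys. Rev. D {\bf 66}, 023518 (2002).
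\bibitem{NPC} J.~C.~Niemeyer, R.~Parentani and D.~Campo, Phys. Rev. D {\bf 66}, 083510 (2002), hep-th/0206149.
\bibitem{BGV} V.~Bozza, M.~Giovannini and G.~Veneziano, hep-th/0302184.
\bibitem{CNP} D.~Campo, J.~C.~Niemeyer and R.~Parentani, arXiv:0705.0747.
\bibitem{AL} C.~Armend\'ariz-Pic\'on and E.~A.~Lim, hep-th/0303103.
\bibitem{CNR} D.~J.~H.~Chung, A.~Notari and A.~Riotto, hep-ph/0305074.
\bibitem{W} S.~Winitzki, Phys. Rev. D {\bf 72}, 104011 (2005), gr-qc/0510001.
\bibitem{EMT} B.~Elizaga Navascu\'es, G.~A.~Mena Marug\'an and T.~Thiemann, arXiv:1903.05695.
\bibitem{BPR} N.~Belrhali, A.~Poisson and S.~Renaux-Petel, arXiv:2606.27311.
\bibitem{TWW} J.~F.~Traub, G.~W.~Wasilkowski and H.~Wo\'zniakowski, {\it Information-Based Complexity} (Academic Press, 1988).
\bibitem{CF} S.~Ciulli and J.~Fischer, Nucl. Phys. {\bf 24}, 465 (1961).
\bibitem{CD} O.~Costin and G.~V.~Dunne, arXiv:2003.07451; arXiv:2108.01145.
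\bibitem{M13} V.~Mukhanov, Eur. Phys. J. C {\bf 73}, 2486 (2013).
\bibitem{S} I.~Schur, J. Reine Angew. Math. {\bf 147}, 205 (1917).
\bibitem{BE} P.~Borwein and T.~Erd\'elyi, {\it Polynomials and Polynomial Inequalities} (Springer, 1995).
\end{thebibliography}

\end{document}
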